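\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\J}{\mathbf{J}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nd}[1]{\|#1\|_{\mathbf d}}
\newcommand{\nc}[1]{\|#1\|_{\mathbf c}}
\newcommand{\A}[1]{\textbf{(A#1)}}
\DeclareMathOperator{\diag}{diag}

\title{Direct Discretisation Converges for Structurally Amenable DAEs\\ of Any Index, and for Active Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}\\
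We prove that the success check of Pryce's structural analysis is also the stability condition for applying standard implicit methods directly to a differential-algebraic equation (DAE). For every structurally amenable nonlinear DAE, whatever its index, the constant-step BDF of order $q\le6$ converges with order $q$ from suitable starting values. Stable variable-step backward formulas and Radau IIA methods converge once their stage order reaches the largest offset, and this threshold is sharp. In particular they converge for Hessenberg systems of index five and above, a case left open by Keiper and Gear in 1991. The results apply to circuits with arbitrary controlled sources and active devices, for which Kirchhoff's laws on two trees give an amenable model wherever one nonzero polynomial does not vanish.

\section{Introduction}

Circuit simulators and equation-based modelling tools describe a physical system by a \emph{differential-algebraic equation (DAE)}
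\begin{equation}\label{eq:dae}
 f(t,x,\dot x)=0
\end{equation}
with $p$ equations $f_i$ and $p$ unknowns $x_j$. The simplest numerical treatment is \emph{direct discretisation}. One chooses a grid $t_n$ and a difference operator $D$ that approximates $\mathrm d/\mathrm dt$, and solves
\begin{equation}\label{eq:scheme}
 f\bigl(t_n,u_n,(Du)_n\bigr)=0,\qquad n=1,\dots,N.
\end{equation}
Backward differentiation formulas (BDF) and Radau IIA methods both have this form. They work well at index one, but there are linear DAEs of index two on which even the implicit Euler method diverges \cite{GP84}. It is therefore usual to look for a model of low index, or to lower the index by differentiating equations.

Nedialkov, Pryce and Scholz \cite{NPS21} take the first route for electrical circuits. Their compact port-Hamiltonian (CpH) model has index at most one, so BDF codes apply to it. It is also \emph{SA-amenable}, meaning that structural analysis succeeds on it. They assume passive elements and admit controlled sources under restrictions. Some restriction is unavoidable, since an active circuit can have any index. We show that amenability alone is enough for \eqref{eq:scheme} to converge, and that it can be had for active circuits.

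\paragraph{Direct discretisation}
For nonlinear DAEs, convergence of \eqref{eq:scheme} has been established class by class: index one, semi-explicit index two, and Hessenberg form of index three \cite{BCP96,BE88,GLG85,HLR89,Jay93,LP86}. Keiper and Gear \cite{KG91} proved that variable-step backward formulas of high enough order converge for Hessenberg systems of index three and four. They expected the same at index five, which their technique could not reach.

\paragraph{DAE structural analysis}
In Pryce's $\Sigma$-method \cite{Pry01}, \emph{offsets} are integers $c_i,d_j\ge0$ such that $x_j^{(l)}$, $l\in\{0,1\}$, occurs in $f_i$ only if $l\le d_j-c_i$. The \emph{system Jacobian} $\J$ has entries
\[
 \J_{ij}=\partial f_i/\partial x_j^{(d_j-c_i)}\quad\text{if }d_j-c_i\in\{0,1\},\qquad \J_{ij}=0\quad\text{otherwise}.
\]
The DAE is SA-amenable along a solution if, for some offsets, $\J$ is nonsingular along it. These are the first-order DAEs on which the Pantelides algorithm \cite{Pan88} and the $\Sigma$-method succeed. We write
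\[
 \mu=\max_j d_j,
\]
and may assume $\mu\ge1$, since a constant can be added to all offsets. The CpH model has $\mu=1$. A Hessenberg system of index $\nu\ge2$ has $\mu=\nu-1$.

\begin{theorem}\label{th:main}
Let \eqref{eq:dae} be smooth and SA-amenable along a smooth solution $x$ on $[0,T]$. Let the largest step $h$ be sufficiently small.
\begin{enumerate}[(i)]
\item \emph{Constant steps.} Let $D$ be a strongly stable backward formula of order $q\ge1$, for instance the BDF with $q\le6$. There are starting values, computable from finitely many Taylor coefficients of $x$ at $0$, for which \eqref{eq:scheme} has a locally unique solution with
\[ \max_n|u_n-x(t_n)|\le Ch^q. \]
There is no restriction on the index.
\item \emph{Variable steps.} Let $D$ be the $q$-stage Radau IIA method on grids with bounded step ratios, or a backward formula of order $q$ that is stable on the grids in the sense of Lemma~\ref{lm:methods}(b). Suppose $q\ge\mu$ and the starting values have error $O(h_1^{q+1})$, where $h_1$ is the first step. Then \eqref{eq:scheme} has a locally unique solution with
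\[ \max_n|u_n-x(t_n)|\le Ch^{q-\mu+1}. \]
Neither the condition $q\ge\mu$ nor the exponent can be improved.
\end{enumerate}
In both cases Newton's method, started by polynomial extrapolation, finds this solution at every step.
\end{theorem}

\paragraph{Active circuits}
By a \emph{netlist} we mean a circuit graph together with a list of which variables and derivatives may occur in which device equations. No passivity is assumed, and any device may be controlled by any variable.

\begin{theorem}\label{th:circuit}
For every netlist exactly one of the following holds, and which one can be decided in polynomial time.
\begin{enumerate}[(a)]
\item The Newton matrix of every backward formula is singular, whatever the device characteristics.
\item The netlist determines two spanning trees and a nonzero polynomial $\Delta$ in the partial derivatives of the device equations, with the following property. Write the current law on the fundamental cutsets of the first tree and the voltage law on the fundamental cycles of the second. The resulting DAE has $\det\J=\pm\Delta$.
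\end{enumerate}
In case (b), along any smooth solution on which $\Delta$ does not vanish, the conclusions of Theorem~\ref{th:main} hold for this DAE, for the tableau equations, and for charge-oriented modified nodal analysis.
\end{theorem}

\begin{proof}[Sketch proof of the two theorems]
Measure the error in $x_j$ by its divided differences up to order $d_j$, and the residual in $f_i$ by those up to order $c_i$. Apply $D^{c_i}$ to the $i$th linearised equation. Moving $D^{c_i}$ past a smooth coefficient creates only terms of lower order, so what remains is $\J$ acting on the vector of the $D^{d_j}$ of the errors. Inverting $\J$ and applying Gronwall's inequality gives a stability bound that contains no negative power of $h$. Composition with smooth functions is uniformly bounded in the same norms, so the nonlinear problem is a contraction. For circuits, weighted matroid intersection supplies the trees. They are needed only in the analysis, because \eqref{eq:scheme} has the same solutions for every basis of Kirchhoff's laws.
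\end{proof}

Section~\ref{sc:prelim} states the assumptions and develops the discrete calculus. Section~\ref{sc:stab} proves the stability theorem and its converse. Section~\ref{sc:methods} applies it to specific methods and proves Theorem~\ref{th:main}, and Section~\ref{sc:circuits} proves Theorem~\ref{th:circuit}. Earlier work is compared in Section~\ref{sc:other}, and Section~\ref{sc:concl} concludes. The standard results that we quote are stated in Appendix~\ref{sc:app}.

\section{Preliminaries}\label{sc:prelim}

\subsection{Grids and divided differences}

A \emph{grid} is an increasing sequence $t_n$, $n\le N$, with $t_0=0$ and $t_N\le T$. Put $h_n=t_n-t_{n-1}$ and $h=\sup_n h_n\le1$. The grid is continued indefinitely to the left, say with constant steps. This is only bookkeeping, and the solution is needed at just a bounded number of points with $n\le0$.

The indices are divided into consecutive \emph{blocks}, with $0$ and $N$ the last indices of their blocks. A block is the set of points computed in one step. It is a single point for a multistep method and the set of stage points for a Runge--Kutta method. We write $\bar n$ for the last index of the block containing $n$, and $b$ always denotes the last index of a block.

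A \emph{grid function} is a sequence $u_n$ defined on an interval of indices. It has \emph{zero history} if it is defined and zero for all $n\le0$. Functions of $t$ are identified with their samples. $\Pol_m$ is the space of polynomials of degree at most $m$, with $\Pol_{-1}=\{0\}$. The scaled divided differences $\delta^mu_n=m!\,u[t_{n-m},\dots,t_n]$ satisfy
\begin{equation}\label{eq:rec}
 \delta^{m+1}u_n=\frac{m+1}{t_n-t_{n-m-1}}\,(\delta^mu_n-\delta^mu_{n-1}).
\end{equation}
Their standard properties (F1)--(F4) are listed in Appendix~\ref{sc:app}. Let $|u|_m$ be the supremum of $|\delta^mu_n|$ over all $n$ where it is defined, and $|u|_{m,b}$ the same over $n\le b$. Put $\|u\|_m=\max_{k\le m}|u|_k$. For grid functions with $p$ components put
\[
 \nd u=\max_j\|u_j\|_{d_j},\qquad \nc\rho=\max_i\|\rho_i\|_{c_i}.
\]

\subsection{Assumptions}

The first two assumptions concern the DAE.
\begin{enumerate}
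\item[\A1] $x$ is a $C^\infty$ solution of \eqref{eq:dae} on an open interval containing $[0,T]$, and $f$ is $C^\infty$ near the graph of $(x,\dot x)$. The $c_i,d_j$ are offsets with $\mu\ge1$.
\item[\A2] The system Jacobian $\J(t)$ along $x$ is nonsingular for $0\le t\le T$.
\end{enumerate}
Since no row of $\J$ is zero, $c_i\le\mu$ for all $i$. The other four concern the method, and involve fixed constants $\kappa,r,\Gamma\ge1$.
\begin{enumerate}
\item[\A3] $\kappa^{-1}\le h_n/h_{n-1}\le\kappa$, and each block has at most $r$ points.
\item[\A4] $(Du)_n=\sum_{l=n-r}^{\bar n}D_{nl}u_l$, with $|D_{nl}|\le\Gamma/h_n$.
\item[\A5] $D$ maps $\Pol_m$ onto $\Pol_{m-1}$ for $0\le m\le\mu-1$.
\item[\A6] Let $\lambda_{nl}=1+|t_n-t_l|/h_n$. If $w_n$ is defined for all $n\le N$, and $\delta w_n$ grows at most polynomially as $n\to-\infty$, then
\[ |\delta w_n|\le\Gamma\sup_{l\le\bar n}\lambda_{nl}^{1-\mu}\,|(Dw)_l|. \]
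\end{enumerate}
\A6 says that $D$ is stable and forgets the distant past. Lemma~\ref{lm:methods} verifies \A3--\A6 for the usual methods. Below, $C$ and $O(\cdot)$ denote bounds that may depend on $f$, $x$, $T$, the offsets and $\kappa,r,\Gamma$, but not otherwise on the grid. By \A3, steps whose indices differ by a bounded amount are comparable.

\subsection{Discrete calculus}

In this subsection \A3--\A6 hold, $h$ is small, and $0\le m\le\mu$.

\begin{lemma}\label{lm:local}
For any scalar grid function $u$,
\begin{enumerate}[(i)]
\item $|D^mu|_{0,b}\le C|u|_{m,b}$;
\item $|Du|_{m-1,b}\le C|u|_{m,b}$ if $m\ge1$;
\item $|D^m(au)-aD^mu|_{0,b}\le C\sum_{k<m}|u|_{k,b}$, if $u$ has zero history and $a$ is a fixed smooth function near $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $m=0$ is trivial, so let $m\ge1$. Let $E$ be $D^m$ or $\delta^{m-1}D$. By \A4, $(Eu)_n$ is a combination, with coefficients $O(h_n^{-m})$, of values of $u$ on a window of boundedly many consecutive points ending at $\bar n$. By \A5, $E$ annihilates $\Pol_{m-1}$. Subtract from $u$ its interpolant at $m$ consecutive points of the window. Then (F4) gives
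\begin{equation}\label{eq:window}
 |(Eu)_n|\le C\max_{\text{window}}|\delta^mu|,
\end{equation}
which proves (i) and (ii).

For (iii), fix $1\le n\le b$ and put $\tilde a=a-a(t_n)$. The quantity to be bounded at $n$ is $(D^m(\tilde au))_n$. Apply \eqref{eq:window} and then the Leibniz rule (F3). On the window $\tilde a=O(h_n)$, so the term containing $\delta^mu$ is at most $C|u|_{m-1,b}$ by (F2). The other terms are bounded multiples of $\delta^ku$ with $k<m$, by (F1).
\end{proof}

The next lemma reverses (i). It is what allows irregular grids.

\begin{lemma}\label{lm:reg}
If $v$ has zero history then $|v|_{m,b}\le C|D^mv|_{0,b}$.
\end{lemma}

\begin{proof}
Since $g=Dv$ also has zero history, it suffices to prove $|v|_{m+1,b}\le C|g|_{m,b}$ for $0\le m\le\mu-1$, and then iterate.

Fix $n\le b$. Let $P\in\Pol_{m-1}$ interpolate $g$ at $t_{n-m+1},\dots,t_n$, with $P=0$ if $m=0$. By \A5 there is $R\in\Pol_m$ with $DR=P$. Put $w=v-R$. By (F4), for all $l\le b$,
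\[
 |(Dw)_l|=|g_l-P(t_l)|\le C|g|_{m,b}\,(h_n+|t_n-t_l|)^m .
\]
For $n-m\le k\le n$ we have $h_n+|t_n-t_l|\le Ch_n\lambda_{kl}$. Since $m\le\mu-1$ and $\delta w$ has polynomial growth, \A6 gives $|\delta w_k|\le Ch_n^m|g|_{m,b}$ for these $k$. Finally $\delta^{m+1}v_n=\delta^{m+1}w_n$, and by (F2) this is at most $C|g|_{m,b}$ in modulus.
\end{proof}

\begin{lemma}\label{lm:comp}
Let $F(t,w)$ be smooth near $[0,T]\times\{0\}$, where $w$ is a vector. Let $w,\tilde w$ be grid functions defined at points near $[0,T]$, with $\|w\|_m$ and $\|\tilde w\|_m$ below a sufficiently small constant. Then $\|F(t,w)\|_m\le C$. If $F$ and $\partial F/\partial w$ vanish at $w=0$, then also
\[
 \|F(t,w)-F(t,\tilde w)\|_m\le C(\|w\|_m+\|\tilde w\|_m)\,\|w-\tilde w\|_m .
\]
\end{lemma}

\begin{proof}
For $k\le m$ let $P\in\Pol_k$ interpolate $w$ at $t_{n-k},\dots,t_n$. By Newton's formula, $P$ and all its derivatives are $O(\|w\|_m)$ on $[t_{n-k},t_n]$. At $n$, the differences $\delta^k$ of $F(t,w)$ and of $F(t,P(t))$ coincide, and the latter is bounded by (F1).

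For the second claim write $F(t,w)-F(t,\tilde w)=H(t,w,\tilde w)(w-\tilde w)$, with $H$ smooth and $H(t,0,0)=0$. By Taylor's formula each entry of $H$ is a combination of the components of $w$ and $\tilde w$ with smooth coefficients. Apply the first claim to these coefficients, and use (F3).
\end{proof}

\section{The stability theorem}\label{sc:stab}

\subsection{The linearised equations}

Let $a_{ijl}(t)$ be $\partial f_i/\partial x_j^{(l)}$ evaluated along $x$. For $v$ with zero history define
\[
 (Lv)_i=\sum_{j,l}a_{ijl}\,D^lv_j,\qquad\text{summed over $j$ and over $l\in\{0,1\}$ with $l\le d_j-c_i$}.
\]

\begin{theorem}\label{th:lin}
Assume \A1--\A6. For small $h$, the operator $L$ is a bijection on grid functions with zero history, and
\begin{equation}\label{eq:lin}
 \nd v\le C\nc{Lv}.
\end{equation}
\end{theorem}

\begin{proof}
Separate the top-order and lower-order parts of the norm by putting
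\[
 E_b=\sum_j|v_j|_{d_j,b},\qquad \Lambda_b=\sum_j\sum_{m<d_j}|v_j|_{m,b}.
\]
Consider one term $a_{ijl}D^lv_j$ of $(Lv)_i$. By Lemma~\ref{lm:local}(iii) and (ii),
\[
 \bigl|D^{c_i}(a_{ijl}D^lv_j)-a_{ijl}D^{c_i+l}v_j\bigr|_{0,b}\le C\sum_{k<c_i}|v_j|_{k+l,b}\le C\Lambda_b,
\]
because $k+l<c_i+l\le d_j$. If $c_i+l<d_j$, then also $|D^{c_i+l}v_j|_{0,b}\le C\Lambda_b$ by Lemma~\ref{lm:local}(i). If $c_i+l=d_j$, then $a_{ijl}=\J_{ij}$. Hence for $1\le n\le b$,
\[
 \bigl(D^{c_i}(Lv)_i\bigr)_n=\sum_j\J_{ij}(t_n)\,(D^{d_j}v_j)_n+O(\Lambda_b).
\]
The left side is $O(\nc{Lv})$ by Lemma~\ref{lm:local}(i). By \A2, $\J^{-1}$ is bounded on $[0,T]$. Lemma~\ref{lm:reg} therefore gives
\begin{equation}\label{eq:top}
 E_b\le C\sum_j|D^{d_j}v_j|_{0,b}\le C(\nc{Lv}+\Lambda_b).
\end{equation}

Summing \eqref{eq:rec} from the zero history gives
\[
 |v_j|_{m,b}\le C\sum_{n=1}^bh_n|\delta^{m+1}v_{j,n}|\le CT\,|v_j|_{m+1,b}.
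\]
It follows that $\Lambda_b\le C\sum_{n=1}^bh_nE_{\bar n}$. Insert this in \eqref{eq:top}. The last block contributes at most $CrhE_b$, which for small $h$ can be absorbed on the left. The discrete Gronwall inequality then gives $E_N\le C\nc{Lv}$, and the same bound follows for $\Lambda_N$. This is \eqref{eq:lin}. Thus $L$ is injective on a space of dimension $pN$, and so is bijective.
\end{proof}

\subsection{The nonlinear equations}

Write $\Phi(u)_n=f(t_n,u_n,(Du)_n)$. Starting values are given on
\[
 W=\{1-\mu-r,\dots,0\},
\]
so that $\Phi(u)_n$ is defined for $n\ge1-\mu$. The method itself uses at most the last $r$ of them, and a Radau IIA method uses only $u_0$. The \emph{truncation error} $\tau=Dx-\dot x$, taken for $n\ge1-\mu$, is measured by
\[
 \|\tau\|_*=\max\{\,\|\tau_j\|_{d_j-1} : d_j\ge1\,\}.
\]

\begin{definition}
Starting values $u$ are \emph{$\eps$-compatible} if $\nd{u-x}\le\eps$ on $W$ and, for every $i$,
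\[ |\Phi_i(u)_n|\le\eps h_1^{c_i}\qquad\text{for }-c_i<n\le0. \]
\end{definition}

The next theorem allows a residual $\eta$, which represents rounding and iteration errors.

\begin{theorem}\label{th:nonlin}
Assume \A1--\A6. There are positive constants $h_*,\eps_*,\sigma,C$ with the following property. Let $h\le h_*$ and $\eps\le\eps_*$. Suppose that $\|\tau\|_*\le\eps$, that the starting values are $\eps$-compatible, and that $|\eta_{i,n}|\le\eps h_n^{c_i}$. Then the equations
\[ \Phi(u)_n=\eta_n,\qquad n=1,\dots,N, \]
have exactly one solution with these starting values and $\nd{u-x}\le\sigma$. It satisfies $\nd{u-x}\le C\eps$.
\end{theorem}

\begin{proof}
\emph{Step 1: expansion of $\Phi$.}
Let $w_i(u)$ list the errors in the admissible arguments of $f_i$. These are $u_j-x_j$ for $d_j\ge c_i$, and $Du_j-\dot x_j=D(u_j-x_j)+\tau_j$ for $d_j\ge c_i+1$. By Lemma~\ref{lm:local}(ii),
\begin{equation}\label{eq:w}
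 \|w_i(u)\|_{c_i}\le C(\nd{u-x}+\|\tau\|_*),\qquad \|w_i(u)-w_i(\tilde u)\|_{c_i}\le C\nd{u-\tilde u}.
\end{equation}
Since $x$ solves the DAE,
\[ \Phi_i(u)=\ell_i(t)\,w_i(u)+Q_i(t,w_i(u)), \]
where $\ell_i$ is the row of the $a_{ijl}$, and $Q_i$ is smooth and vanishes with its $w$-derivative at $w=0$. By Lemma~\ref{lm:comp} and (F3),
\begin{equation}\label{eq:Phi}
 \nc{\Phi(u)}\le C(\nd{u-x}+\|\tau\|_*)
\end{equation}
whenever the right side is small.

\emph{Step 2: extension of the starting values.}
Extend the starting error $u_j-x_j$ to $n\ge1$ by the polynomial in $\Pol_{d_j-1}$ that interpolates it at the last $d_j$ points of $W$. Call the result $e_j$. Then $\delta^{d_j}e_{j,n}=0$ for $n\ge1$, and summing \eqref{eq:rec} bounds the lower differences. So $y=x+e$ has the given starting values and $\nd{y-x}\le C\eps$. By \eqref{eq:Phi}, $\nc{\Phi(y)}\le C\eps$.

\emph{Step 3: the defect.}
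Let $\rho$ have zero history and equal $\eta-\Phi(y)$ for $n\ge1$. Give $\eta$ zero history too. A difference of $\rho_i$ of order at most $c_i$ that ends at $n\ge1$ involves only indices greater than $-c_i$. On those indices
\[ \rho_i=\eta_i-\Phi_i(y)+\zeta_i, \]
where $\zeta_i$ equals $\Phi_i(y)$ for $-c_i<n\le0$ and is zero for $n\ge1$. By hypothesis $\eta_i$ and $\zeta_i$ are $O(\eps h_n^{c_i})$ pointwise, so their $\|\cdot\|_{c_i}$ norms are $O(\eps)$ by (F2). Hence $\nc\rho\le C\eps$.

\emph{Step 4: contraction.}
Put $u=y+v$, where $v$ has zero history. The equations become
\[
 Lv+R(v)=\rho,\qquad R_i(v)=Q_i(t,w_i(y+v))-Q_i(t,w_i(y)).
\]
Here $R(v)$ has zero history and $R(0)=0$. On the ball $\nd v\le2\sigma$, Lemma~\ref{lm:comp} and \eqref{eq:w} give
\[ \nc{R(v)-R(\tilde v)}\le C(\sigma+\eps)\nd{v-\tilde v}. \]
By Theorem~\ref{th:lin} we can choose $\sigma$, and then $\eps_*$, so that $v\mapsto L^{-1}(\rho-R(v))$ has Lipschitz constant at most $\frac12$ on this ball and maps it into itself. Its fixed point has $\nd v\le2\nd{L^{-1}\rho}\le C\eps$, so $\nd{u-x}\le C\eps$.

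Decrease $\eps_*$ until both $\nd{u-x}$ and $\nd{y-x}$ are at most $\sigma$. Then any solution within $\sigma$ of $x$ has its $v$ in the ball, which proves uniqueness.
\end{proof}

\subsection{One step, and the converse}

Fix a block ending at $b\ge1$. Let $\alpha$ be the matrix of the $h_bD_{nl}$ with $n$ and $l$ in this block. It is bounded by \A4. For $w$ supported in the block, \A6 gives $|w|\le Ch_b\max|\delta w|\le C|\alpha w|$, the maximum being over the block. So $\alpha^{-1}$ is bounded too. Define the block matrix
\begin{equation}\label{eq:M}
 M(t)=\bigl(\J_{ij}(t)\,\alpha^{d_j-c_i}\bigr)_{ij}=\diag(\alpha^{-c_i})\,(\J(t)\otimes I)\,\diag(\alpha^{d_j}).
\end{equation}

\begin{proposition}\label{pr:newton}
In Theorem~\ref{th:nonlin} let $\eta=0$, with $h_*$ and $\eps_*$ decreased if necessary. At each step, predict $u_j$ by the polynomial in $\Pol_{d_j}$ through its last $d_j+1$ values. Newton's method started there converges to the solution $u$.
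\end{proposition}

\begin{proof}
Write trial values on the block as $u_j+h_b^{d_j}\xi_j$, and let $G_i(\xi)$ be $h_b^{-c_i}\Phi_i$ on the block. These scalings do not affect Newton's method. The argument $x_j^{(l)}$ of $f_i$ changes by $h_b^{d_j-l}\alpha^l\xi_j$, and $d_j-l\ge c_i\ge0$. Hence $G$ has bounded second derivatives on a ball of fixed radius. In $G'(0)$ the terms with $d_j-l>c_i$ are $O(h)$, so $G'(0)=M(t_b)+O(h+\eps)$. This has a bounded inverse by \eqref{eq:M}. So Newton's method converges to $\xi=0$ from any point of a ball of fixed radius.

By (F4), (F1) and (F2), the error of the predictor is at most
\[ Ch_b^{d_j+1}\max|\delta^{d_j+1}u_j|\le Ch_b^{d_j}(h+\eps), \]
where the maximum is over nearby points. Thus the starting $\xi$ is $O(h+\eps)$.
\end{proof}

\begin{proposition}\label{pr:converse}
Assume \A1 and \A3--\A6. If $\J(t^*)$ is singular for some $t^*\in[0,T]$, then \eqref{eq:lin} fails, with any constant, along every sequence of grids with $h\to0$ and $t_N\to t^*$.
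\end{proposition}

\begin{proof}
Take $b=N$ and a unit vector $\xi$ with $M(t^*)\xi=0$. Let $v_j=h_N^{d_j}\xi_j$ on the last block and $v_j=0$ before it. By (F4), $\nd v\ge1/C$. On the last block the $h_N^{-c_i}(Lv)_i$ form the vector $M(t_N)\xi+O(h)$, which tends to zero. By (F2), $\nc{Lv}\to0$.
\end{proof}

So, for given offsets, the stability estimate \eqref{eq:lin} holds uniformly if and only if the success check of the $\Sigma$-method holds on $[0,T]$.

\begin{example}\label{ex:GP}
The classical example of divergence \cite{GP84} is
\[ x_1+at\,x_2=g(t),\qquad \dot x_1+at\,\dot x_2+(1+a)x_2=0. \]
It has index two and the unique solution $x_2=-\dot g$. The implicit Euler method gives $(1+a)u_{2,n}=a\,u_{2,n-1}-\delta g_n$, which is unstable for $a<-\frac12$. With offsets $c=(1,0)$ and $d=(1,1)$, both rows of $\J$ equal $(1,at)$. So this DAE is not amenable.
\end{example}

\section{Specific methods}\label{sc:methods}

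A \emph{backward formula} has blocks of one point and
\[
 (Du)_n=\sum_{k=0}^{r-1}\beta_{nk}\,\delta u_{n-k},
\]
with the $\beta_{nk}$ and $1/\beta_{n0}$ uniformly bounded. It has \emph{order} $q$ if $DP=\dot P$ for all $P\in\Pol_q$. It is \emph{strongly stable}, with rate $0<\theta<1$, if every $y$ that solves $\sum_k\beta_{nk}y_{n-k}=0$ for $n>l$ satisfies
\[ |y_n|\le C\theta^{n-l}\max_{l-r<k\le l}|y_k|\qquad(n\ge l). \]
For constant steps and coefficients this is the usual strong root condition, which the BDF satisfy for $q\le6$ \cite[\S III.3]{HNW93}.

For the $q$-stage \emph{Radau IIA} method, the grid consists of all the stage points. On a block $t_{a+1},\dots,t_{a+q}$, the values $(Du)_n$ are those of the derivative of the polynomial in $\Pol_q$ that interpolates $u$ at $t_a,\dots,t_{a+q}$. Again $DP=\dot P$ on $\Pol_q$.

\begin{lemma}\label{lm:methods}
Assumptions \A3--\A6 hold, with uniform constants, in each of these cases.
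\begin{enumerate}[(a)]
\item A strongly stable backward formula with constant steps and coefficients and order $q\ge1$, for every $\mu$.
\item A strongly stable backward formula of order $q\ge\mu-1$, on grids with step ratios in $[\kappa^{-1},\kappa]$, if either $\theta\kappa^{\mu-1}<1$ or $h/\inf_nh_n$ is bounded. This includes the variable-step BDF with $\mu-1\le q\le6$ when $\kappa$ is close enough to $1$.
\item The Radau IIA method with $q\ge\mu-1$ stages, on any grids with bounded step ratios.
\end{enumerate}
\end{lemma}

\begin{proof}
\A3 and \A4 are clear. In (b) and (c), \A5 follows from exactness on $\Pol_q$. In (a), $Dt^m$ is $mt^{m-1}$ plus a polynomial of lower degree, for every $m\ge1$, which also gives \A5.

For \A6 with a backward formula, solve $\sum_k\beta_{nk}\delta w_{n-k}=(Dw)_n$ by superposition from an index $l_0$, and let $l_0\to-\infty$. The contribution of the initial values tends to zero, since their growth is polynomial. This leaves
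\[ |\delta w_n|\le C\sum_{l\le n}\theta^{n-l}|(Dw)_l|. \]
So it suffices to bound $\sum_{l\le n}\theta^{n-l}\lambda_{nl}^{\mu-1}$. In general $\lambda_{nl}\le(1+n-l)\kappa^{n-l}$. If $h/\inf h_n$ is bounded then $\lambda_{nl}\le C(1+n-l)$. Hence the sum is bounded in (a) and (b).

For the constant-step BDF, the companion matrix of the recurrence has norm less than $1$ in a suitable norm. The variable-step coefficients depend continuously on the step ratios. So for $\kappa$ near $1$ all the companion matrices have norm at most some $\theta$ with $\theta\kappa^{\mu-1}<1$.

In (c), the derivative of the interpolating polynomial is determined by the $q$ values of $Dw$ on the block, and $\delta w_n$ is its mean over $[t_{n-1},t_n]$. Since $\lambda_{nl}\le C$ within a block, \A6 follows.
\end{proof}

\subsection{Constant steps}

Here $t_n=nh$, and $D$ acts on functions of $t$ as $D_hg(t)=h^{-1}\sum_{k=0}^r\gamma_kg(t-kh)$ with fixed $\gamma_k$. This commutes with $\mathrm d/\mathrm dt$. So every derivative of $D_hx-\dot x$ is $O(h^q)$, and (F1) gives
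\begin{equation}\label{eq:tauconst}
 \|\tau\|_*\le Ch^q .
\end{equation}
It remains to find compatible starting values. Let $X_j$ be the Taylor polynomial of $x_j$ at $0$ of degree $d_j+q-1$. The $\Sigma$-method computes it from consistent initial values \cite{Pry01}. We seek starting values of the form
\[
 P_j(t)=X_j(t)+\sum_{k<d_j}\xi_{jk}\,\frac{t^k}{k!}
\]
that satisfy the $\sum_ic_i$ equations
\begin{equation}\label{eq:start}
 \Phi_i(P)_n=0\qquad\text{for }-c_i<n\le0,\quad i=1,\dots,p.
\end{equation}

\begin{lemma}\label{lm:start}
For small $h$, the equations \eqref{eq:start} have a solution $\xi=O(h^q)$. The resulting starting values are $Ch^q$-compatible.
\end{lemma}

\begin{proof}
The equations are equivalent to $G_{il}(\xi,h):=\delta^l\Phi_i(P)_0=0$ for $0\le l<c_i$. Now $D_hP(t)$ is a polynomial in $(t,\xi,h)$ that equals $\dot P(t)$ at $h=0$. By the integral form of (F1), $G$ is therefore smooth near $(0,0)$, and
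\[
 G_{il}(\xi,0)=\frac{\mathrm d^l}{\mathrm dt^l}f_i(t,P,\dot P)\Big|_{t=0}.
\]
On $W$ we have $X_j-x_j=O(h^{d_j+q})$, so $\nd{X-x}\le Ch^q$ there by (F2). Then \eqref{eq:Phi}, applied on $W$, and \eqref{eq:tauconst} give $G(0,h)=O(h^q)$.

By the chain rule, $\partial G_{il}/\partial\xi_{jk}$ at $(0,0)$ is zero if $d_j-k<c_i-l$, and is $\J_{ij}(0)$ if $d_j-k=c_i-l$. Group the rows by the value of $c_i-l$ and the columns by the value of $d_j-k$. The matrix is then block triangular. Its diagonal block for the value $s\ge1$ consists of the rows of $\J(0)$ with $c_i\ge s$ and the columns with $d_j\ge s$. These rows of $\J(0)$ are independent, and they vanish in all other columns. So each diagonal block has full row rank, and hence so has $\partial G/\partial\xi$.

Choose columns that form a nonsingular square matrix, and set the remaining $\xi_{jk}$ to zero. The implicit function theorem gives a solution with $|\xi|\le C|G(0,h)|\le Ch^q$. Then $\nd{P-x}\le Ch^q$ on $W$, and with \eqref{eq:start} this is compatibility.
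\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
By Lemma~\ref{lm:methods}(a), \eqref{eq:tauconst} and Lemma~\ref{lm:start}, Theorem~\ref{th:nonlin} and Proposition~\ref{pr:newton} apply with $\eps=Ch^q$ and $\eta=0$.
\end{proof}

\begin{example}
Exact starting values would not do. The DAE
\[ x_1=t^2,\qquad \dot x_1=x_2,\qquad \dot x_2=2+\tfrac12\sin x_3 \]
is amenable along the solution $(t^2,2t,0)$, with $c=(2,1,0)$ and $d=(2,1,0)$. From exact values at $t=0$, the implicit Euler method gives $u_{2,1}=h$ and then $\sin u_{3,1}=-2$. So the first step has no solution. Equations \eqref{eq:start} change the starting value $u_{2,0}$ to $-h$, after which $u_{3,n}=0$ solves every step.
\end{example}

\subsection{Variable steps}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Lemma~\ref{lm:methods} gives \A3--\A6. Put $\eps=h^{q-\mu+1}$, which tends to zero because $q\ge\mu$. Exactness on $\Pol_q$ and Taylor's theorem give $|\tau_n|\le Ch_n^q$. Hence $\|\tau\|_*\le C\eps$ by (F2).

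On $W$, take the exact solution for any values that are not prescribed. The starting error is $O(h_1^{q+1})$, hence $O(\eps h_1^\mu)$. So $\nd{u-x}\le C\eps$ on $W$ by (F2). For $1-\mu\le n\le0$, the entries $u_j-x_j$ of $w_i(u)$ are $O(\eps h_1^\mu)$. The entries $Du_j-\dot x_j$ are $O(\eps h_1^{\mu-1})$, and they are present only if $c_i\le\mu-1$. In both cases they are $O(\eps h_1^{c_i})$, and therefore so is $\Phi_i(u)$.

Thus the starting values are $C\eps$-compatible. Theorem~\ref{th:nonlin} and Proposition~\ref{pr:newton} now apply. Sharpness is shown in Example~\ref{ex:sharp}.
\end{proof}

\begin{example}\label{ex:sharp}
The standard test problem for loss of order \cite{BCP96,GP84} is the chain
\[ x_0=t^{q+1},\qquad x_l=\dot x_{l-1}\quad(l=1,\dots,\mu). \]
It is amenable with $c_l=d_l=\mu-l$. Use a fixed periodic pattern of steps, scaled by $h$. Then
\[ Dt^{q+1}=(q+1)t^q+h^q\omega, \]
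where $\omega$ is a periodic sequence independent of $h$. For the BDF, $h^q\omega_n=-\prod_{k=1}^q(t_n-t_{n-k})$. This is not constant if two slightly different steps alternate. For Radau IIA with $q\ge2$ and equal steps, $-h^q\omega_n$ is the derivative of the node polynomial at one of its zeros, so it alternates in sign within a block.

Both schemes satisfy \A6 with $\mu$ replaced by $1$. If $y$ is periodic and $Dy$ is a constant $a$, then $D(y-at)=0$. By \A6, $y-at$ is constant, and so $y$ is constant. Hence $D$ takes nonconstant periodic sequences to nonconstant periodic sequences. After a bounded number of steps the error in $x_\mu$ is therefore
\[ h^qD^{\mu-1}\omega=h^{q-\mu+1}\tilde\omega, \]
with $\tilde\omega$ a fixed nonzero periodic sequence. So the exponent is attained, and there is no convergence when $q<\mu$.
\end{example}

\subsection{Hessenberg systems}

A Hessenberg system of index $\nu\ge2$, in vector unknowns $y_1,\dots,y_\nu$, is
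\[
 \dot y_1=F_1(t,y_1,\dots,y_\nu),\qquad \dot y_l=F_l(t,y_{l-1},\dots,y_{\nu-1})\quad(1<l<\nu),\qquad 0=F_\nu(t,y_{\nu-1}),
\]
where the product
\[
 \Pi=\frac{\partial F_\nu}{\partial y_{\nu-1}}\cdots\frac{\partial F_2}{\partial y_1}\,\frac{\partial F_1}{\partial y_\nu}
\]
is square and nonsingular along the solution.

\begin{corollary}\label{co:hess}
For a smooth Hessenberg system of any index $\nu$, the constant-step formulas of Theorem~\ref{th:main}(i) converge with order $q$. The variable-step methods of Theorem~\ref{th:main}(ii) converge with order $q-\nu+2$ whenever $q\ge\nu-1$.
\end{corollary}

\begin{proof}
Give the $l$th group of equations the offset $l-1$. Give $y_l$ the offset $l$ for $l<\nu$, and $y_\nu$ the offset $0$. Then $\mu=\nu-1$, and $\J\xi=0$ reads
\[
 \xi_1=\frac{\partial F_1}{\partial y_\nu}\xi_\nu,\qquad \xi_l=\frac{\partial F_l}{\partial y_{l-1}}\xi_{l-1}\quad(1<l<\nu),\qquad \frac{\partial F_\nu}{\partial y_{\nu-1}}\xi_{\nu-1}=0.
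\]
This gives $\Pi\xi_\nu=0$, and so $\xi=0$. The system is amenable, and Theorem~\ref{th:main} applies.
\end{proof}

For strongly stable formulas this confirms what Keiper and Gear expected. At index five, order four is enough, and the six-step BDF reaches index seven.

\section{Active circuits}\label{sc:circuits}

\subsection{Netlists}

Let $x\in\mathbb R^p$ hold the branch currents $\iota$ and voltages $v$ of a connected circuit, together with internal variables such as charges and fluxes. The \emph{tableau equations} are
\begin{equation}\label{eq:tableau}
 Kx=0,\qquad g_i(t,x,\dot x)=0\quad(i=1,\dots,p-k).
\end{equation}
The constant matrix $K$ has $k$ independent rows and expresses Kirchhoff's laws. It consists of a fundamental cutset matrix acting on $\iota$ and a fundamental cycle matrix acting on $v$. The $g_i$ are the device equations. The netlist specifies the set $\mathcal E$ of triples $(i,j,l)$ such that $x_j^{(l)}$ may occur in $g_i$. This covers controlled sources of all four kinds, transistor models and ideal operational amplifiers.

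Take an indeterminate $\gamma_e$ for each $e\in\mathcal E$, and define
\[
 G(s)_{ij}=\sum_{l:\,(i,j,l)\in\mathcal E}\gamma_{ijl}\,s^l,\qquad \chi(s)=\det\begin{bmatrix}K\\G(s)\end{bmatrix}.
\]
If $\chi$ is not identically zero, let $\omega$ be its degree in $s$ and $\Delta$ the coefficient of $s^\omega$. Along a solution, $\Delta$ is evaluated at $\gamma_{ijl}=\partial g_i/\partial x_j^{(l)}$. So $\Delta\ne0$ says that the small-signal circuit, frozen at that instant, has as many natural frequencies as the netlist permits.

\subsection{The two-tree model}

A \emph{base} is a set $B$ of $k$ columns of $K$ such that $K_B$ is nonsingular. It consists of the currents of a tree $\mathtt T_1$ and the voltages of the cotree of a tree $\mathtt T_2$, and $\det K_B=\pm1$. The rows of $K_B^{-1}K$ are the current laws on the fundamental cutsets of $\mathtt T_1$ and the voltage laws on the fundamental cycles of $\mathtt T_2$. The CpH model \cite{NPS21} uses the same normal tree for both.

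\begin{lemma}\label{lm:trees}
Whether $\chi\equiv0$ can be decided in polynomial time. If $\chi\not\equiv0$, one can find in polynomial time a base $B$ and offsets for the DAE
\begin{equation}\label{eq:twotree}
 K_B^{-1}Kx=0,\qquad g(t,x,\dot x)=0,
\end{equation}
such that $\det\J=\Delta/\det K_B$.
\end{lemma}

\begin{proof}
Say that $e=(i,j,l)$ lies in row $i$ and column $j$, and has weight $w(e)=l$. Define two matroids on $\mathcal E$. A set is independent in $\mathcal M_1$ if its elements lie in distinct rows. It is independent in $\mathcal M_2$ if its elements lie in distinct columns and the other columns of $K$ have rank $k$. Thus $\mathcal M_2$ comes from the dual of the column matroid of $K$ by taking parallel copies of elements. Laplace expansion gives
\[
 \chi(s)=\sum_I\pm\det K_{B(I)}\;s^{w(I)}\prod_{e\in I}\gamma_e .
\]
The sum is over the common independent sets $I$ of size $p-k$, and $B(I)$ is the set of columns that $I$ does not meet. Distinct sets give distinct monomials. So $\chi\not\equiv0$ exactly when such a set exists, and then $\omega$ is the largest weight of one.

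Take $I$ and $w=w_1+w_2$ as in Theorem~\ref{th:frank}. Then $w(I)=\omega$. Put $B=B(I)$. Let $e_i$ be the element of $I$ in row $i$, and for $j\notin B$ let $e^j$ be its element in column $j$. Define
\[
 c_i=-w_1(e_i)\quad\text{for the device equation }g_i,\qquad d_j=w_2(e^j)\quad\text{for }j\notin B.
\]
For $j\in B$, let $d_j$ be the largest value of $w_2$ in column $j$. If that column contains no element of $\mathcal E$, let $d_j$ be any integer not exceeding the values already defined. Finally, give the offset $d_j$ to the row of $K_B^{-1}K$ that has its unit entry in column $j\in B$.

\emph{The device equations.} Let $e=(i,j,l)\in\mathcal E$. Exchanging $e_i$ for $e$ keeps $I$ independent in $\mathcal M_1$, so $w_1(e)\le-c_i$. Also $w_2(e)\le d_j$. For $j\in B$ this holds by definition, and for $j\notin B$ it follows by exchanging $e^j$ for $e$ in $\mathcal M_2$. Hence $l\le d_j-c_i$.

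\emph{Kirchhoff's laws.} Suppose the row belonging to $j\in B$ has a nonzero entry in column $j'\notin B$. We need $d_j\le d_{j'}$. The set $B-j+j'$ is a base. So for each $e$ in column $j$, the set $I-e^{j'}+e$ is independent in $\mathcal M_2$, and $w_2(e)\le d_{j'}$. Hence $d_j\le d_{j'}$, and by the choice of $d_j$ this also holds if there is no such $e$.

After a common constant is added, these integers are therefore offsets for \eqref{eq:twotree}. The sum of the variable offsets minus the sum of the equation offsets is $w_2(I)+w_1(I)=\omega$. Stack $K_B^{-1}K$ on $G(s)$. The $(i,j)$ entry of this matrix has degree at most $d_j-c_i$, and its coefficient of $s^{d_j-c_i}$ is $\J_{ij}$. So the coefficient of $s^\omega$ in its determinant is $\det\J$. That determinant is $\chi(s)/\det K_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:circuit}]
The Newton matrix of a backward formula for \eqref{eq:tableau} has determinant $\chi(\beta_{n0}/h_n)$, evaluated at the current partial derivatives. Linear devices realise all values of the $\gamma_e$. So (a) holds if and only if $\chi\equiv0$. Otherwise Lemma~\ref{lm:trees} gives (b). Conversely, under (b) the last step of that proof shows $\chi\not\equiv0$.

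If $\Delta\ne0$ along a solution, then \eqref{eq:twotree} is amenable along it and Theorem~\ref{th:main} applies. At each grid point the discretisations of \eqref{eq:tableau} and \eqref{eq:twotree} differ by a constant nonsingular combination of equations. So they have the same solutions and the same Newton iterates.

In charge-oriented modified nodal analysis only charges and fluxes are differentiated, and they are kept as unknowns. Its equations come from \eqref{eq:tableau} by expressing $v$ linearly in node potentials and eliminating those currents that the device equations give explicitly. The same substitutions can be made in the discrete equations at each grid point. So the discrete solutions correspond, and the error bounds carry over.
\end{proof}

The last step of the proof of Lemma~\ref{lm:trees} works for any offsets of \eqref{eq:twotree} whose sums differ by $\omega$. For Theorem~\ref{th:main}(ii) one should use those with the smallest $\mu$, which the $\Sigma$-method provides.

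\begin{example}
Connect $m$ differentiators in cascade to a voltage source $V$. In stage $k$, a capacitor $C_k$ joins the previous output to an inner node, and a resistor $R_k$ joins the inner node to the output. The ideal amplifier is a nullator $N_k$ from the inner node to ground and a norator $O_k$ from the output to ground. Besides $v_V=V(t)$, the device equations are
\[
 \iota_{C_k}=\dot z_k,\qquad z_k=\psi_k(v_{C_k}),\qquad v_{R_k}=\varphi_k(\iota_{R_k}),\qquad \iota_{N_k}=0,\qquad v_{N_k}=0,
\]
where $z_k$ is the charge. The two trees are different:
\[ \mathtt T_1=\{V\}\cup\{R_k,O_k\}_{k\le m},\qquad \mathtt T_2=\{V\}\cup\{R_k,N_k\}_{k\le m}. \]
The equations can be solved in sequence with unit pivots, so $\Delta=\pm1$, and one can take $\mu=m$. If the $\psi_k$ and $\varphi_k$ have nonzero derivatives, the last output depends on the $m$th derivative of $V$, and the index is $m+1$.
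\end{example}

\section{Relation to other work}\label{sc:other}

The closest earlier convergence result is that of Keiper and Gear \cite{KG91}. For linear DAEs with constant coefficients, convergence at any index and the loss of order with variable steps are classical \cite{BCP96,GP84}. Sand \cite{San02} treats a variable-step variant of the implicit Euler method for a special family of high-order, high-index DAEs. The idea of \emph{numerically consistent} starting values is taken from Ar\'evalo \cite{Are08}, who studies them for the implicit Euler method. Least-squares collocation \cite{HM19} handles higher-index DAEs without assuming amenability, but it replaces \eqref{eq:scheme} by an overdetermined system.

At low index the classical theorems contain information that ours does not. They give finer orders for individual components and superconvergence at the ends of Radau steps \cite{BE88,HLR89,Jay93}. They also cover some unamenable DAEs of index one and two \cite{BCP96}.

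Giving each equation and each unknown its own order of smoothness is the device of Douglis and Nirenberg \cite{DN55} for elliptic systems. The block-triangular matrix in Lemma~\ref{lm:start} is the one behind Pryce's solution scheme \cite{Pry01}.

For circuits, topological conditions on controlled sources that keep the index at most two are given in \cite{ET00}, and a decoupling under similar conditions in \cite{CFJSS26}. Theorem~\ref{th:circuit} needs no such conditions and assumes $\Delta\ne0$ instead. The use of separate voltage and current graphs for linear active networks is old \cite{Oza75}, and so is the computation of $\omega$ by matroid methods \cite{Mur00}. Iwata, Oki and Takamatsu \cite{IOT19} and Oki and Song \cite{OS24} give algorithms that transform DAEs with generic parameters towards amenable form. Lemma~\ref{lm:trees} belongs to this line of work and rests on Frank's theorem. What we need from it is that one constant change of basis in Kirchhoff's laws suffices, since this leaves the discrete solution unchanged.

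\section{Conclusions}\label{sc:concl}

\paragraph{Old and new.}
Structural analysis is normally used to decide which equations to differentiate before a numerical method is applied. We have shown that its offsets also give the norms in which the undifferentiated equations are stable, and that its success check is exactly the stability condition in those norms. The methods, the offsets and the matroid tools are known. To our knowledge the stability theorem is new, as are its consequences for amenable DAEs of arbitrary index, for Hessenberg systems beyond index four, and for active circuits of high index.

\paragraph{Limitations and future work.}
The results concern smooth solutions on a bounded interval, and we report no numerical experiments. Theorem~\ref{th:nonlin} requires the residual in $f_i$ to be small compared with $h_n^{c_i}$. In fixed precision this limits the usable step size at high index. For circuits, nothing is claimed where $\Delta=0$, as at an impasse point or when device parameters are matched so that $\Delta$ cancels. Natural next steps are sharp orders for individual components, and error estimators based on the norm $\nd{\cdot}$.

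\appendix
\section{Results quoted}\label{sc:app}

The following facts about divided differences are standard, see \cite{dB05}.
\begin{enumerate}
\item[(F1)] If $g\in C^m$, then $\delta^mg_n$ is an average of $g^{(m)}$ over $[t_{n-m},t_n]$. It is the mean of $g^{(m)}(\sum_k\theta_kt_{n-k})$ over the simplex $\theta_k\ge0$, $\sum_{k=0}^m\theta_k=1$.
\item[(F2)] Under \A3, repeated use of \eqref{eq:rec} gives $|\delta^{m+k}u_n|\le Ch_n^{-k}\max_{n-k\le l\le n}|\delta^mu_l|$.
\item[(F3)] $\delta^m(uv)_n=\sum_{k=0}^m\binom mk\,\delta^ku_{n-m+k}\;\delta^{m-k}v_n$. In particular $\|uv\|_m\le2^m\|u\|_m\|v\|_m$.
\item[(F4)] If $P\in\Pol_{m-1}$ interpolates $u$ at $t_{a+1},\dots,t_{a+m}$, then
\[ |u_l-P(t_l)|\le\frac{1}{m!}\,\max|\delta^mu|\;\prod_{k=1}^m|t_l-t_{a+k}|. \]
The maximum is over the differences formed from the smallest interval of indices containing $l$ and $a+1,\dots,a+m$. This holds because a divided difference on any $m+1$ grid points is a convex combination of those on consecutive points between them.
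\end{enumerate}

\begin{theorem}[Weight splitting, Frank \cite{Fra81}]\label{th:frank}
Let $\mathcal M_1,\mathcal M_2$ be matroids on a finite set $\mathcal E$ that have a common independent set of size $m$, and let $w:\mathcal E\to\mathbb Z$. There are a common independent set $I$ of size $m$ and functions $w_1,w_2:\mathcal E\to\mathbb Z$ with $w=w_1+w_2$, such that for $a=1,2$ the set $I$ has maximum $w_a$-weight among the independent sets of size $m$ of $\mathcal M_a$. Given independence tests for the two matroids, one can find $I,w_1,w_2$, or decide that no common independent set of size $m$ exists, in polynomial time.
\end{theorem}

\begin{thebibliography}{99}\small
\bibitem{Are08} C. Ar\'evalo. A note on numerically consistent initial values for high index differential-algebraic equations. \emph{Electron. Trans. Numer. Anal.} 34:14--19, 2008.
\bibitem{dB05} C. de Boor. Divided differences. \emph{Surv. Approx. Theory} 1:46--69, 2005.
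\bibitem{BCP96} K. E. Brenan, S. L. Campbell and L. R. Petzold. \emph{Numerical Solution of Initial-Value Problems in Differential-Algebraic Equations}. SIAM, 1996.
\bibitem{BE88} K. E. Brenan and B. E. Engquist. Backward differentiation approximations of nonlinear differential/algebraic systems. \emph{Math. Comp.} 51:659--676, 1988.
\bibitem{CFJSS26} I. Cortes Garcia, P. F. F\"orster, L. Jansen, W. Schilders and S. Sch\"ops. A topological decoupling of modified nodal analysis including controlled sources. arXiv:2604.20475, 2026.
\bibitem{DN55} A. Douglis and L. Nirenberg. Interior estimates for elliptic systems of partial differential equations. \emph{Comm. Pure Appl. Math.} 8:503--538, 1955.
\bibitem{ET00} D. Est\'evez Schwarz and C. Tischendorf. Structural analysis of electric circuits and consequences for MNA. \emph{Int. J. Circuit Theory Appl.} 28:131--162, 2000.
\bibitem{Fra81} A. Frank. A weighted matroid intersection algorithm. \emph{J. Algorithms} 2:328--336, 1981.
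\bibitem{GLG85} C. W. Gear, B. Leimkuhler and G. K. Gupta. Automatic integration of Euler--Lagrange equations with constraints. \emph{J. Comput. Appl. Math.} 12--13:77--90, 1985.
\bibitem{GP84} C. W. Gear and L. R. Petzold. ODE methods for the solution of differential/algebraic systems. \emph{SIAM J. Numer. Anal.} 21:716--728, 1984.
\bibitem{HLR89} E. Hairer, C. Lubich and M. Roche. \emph{The Numerical Solution of Differential-Algebraic Systems by Runge--Kutta Methods}. Lecture Notes in Mathematics 1409, Springer, 1989.
\bibitem{HNW93} E. Hairer, S. P. N{\o}rsett and G. Wanner. \emph{Solving Ordinary Differential Equations I}. Springer, second edition, 1993.
\bibitem{HM19} M. Hanke and R. M\"arz. A least-squares collocation method for nonlinear higher-index differential-algebraic equations. arXiv:1903.08916, 2019.
\bibitem{IOT19} S. Iwata, T. Oki and M. Takamatsu. Index reduction for differential-algebraic equations with mixed matrices. \emph{J. ACM} 66(5), 2019.
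\bibitem{Jay93} L. Jay. Collocation methods for differential-algebraic equations of index 3. \emph{Numer. Math.} 65:407--421, 1993.
\bibitem{KG91} J. B. Keiper and C. W. Gear. The analysis of generalized backwards difference formula methods applied to Hessenberg form differential-algebraic equations. \emph{SIAM J. Numer. Anal.} 28:833--858, 1991.
\bibitem{LP86} P. L\"otstedt and L. Petzold. Numerical solution of nonlinear differential equations with algebraic constraints I: convergence results for backward differentiation formulas. \emph{Math. Comp.} 46:491--516, 1986.
\bibitem{Mur00} K. Murota. \emph{Matrices and Matroids for Systems Analysis}. Springer, 2000.
\bibitem{NPS21} N. Nedialkov, J. D. Pryce and L. Scholz. An energy-based, always index $\le1$ and structurally amenable electrical circuit model. arXiv:2108.05106, 2021.
\bibitem{OS24} T. Oki and Y. Song. Structural preprocessing method for nonlinear differential-algebraic equations using linear symbolic matrices. arXiv:2403.10260, 2024.
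\bibitem{Oza75} T. Ozawa. Solvability of linear electrical networks. \emph{Mem. Fac. Eng. Kyoto Univ.} 37(4), 1975.
\bibitem{Pan88} C. C. Pantelides. The consistent initialization of differential-algebraic systems. \emph{SIAM J. Sci. Stat. Comput.} 9:213--231, 1988.
\bibitem{Pry01} J. D. Pryce. A simple structural analysis method for DAEs. \emph{BIT} 41:364--394, 2001.
\bibitem{San02} J. Sand. On implicit Euler for high-order high-index DAEs. \emph{Appl. Numer. Math.} 42:411--424, 2002.
\end{thebibliography}

\end{document}
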